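\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathscr{A}}
\newcommand{\lang}{\mathscr{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bs}{\boldsymbol{\Sigma}}
\newcommand{\bp}{\boldsymbol{\Pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\title[Complexity of generic points via lower bounds]
{Borel complexity of generic points in subshifts with specification via lower bounds on frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Airey, Jackson, Kwietniak and Mance: in a subshift over an at most countable alphabet with the right feeble specification property and at least two invariant measures, every set lying between the generic points of an invariant measure and the quasi-regular set is $\bp^0_3$-hard. Frequencies of blocks are estimated only from below, specification is used only to produce a sequence of finite blocks, and the reduction is given by a one-line recursion. The proof uses neither the ergodic theorem nor the existence of generic points.
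\end{abstract}

\maketitle

\section{Introduction}

A real number is \emph{normal} for a given way of expanding numbers into digits if each finite block of digits occurs in its expansion with the expected frequency. In dynamical terms, the expansions form a subshift, the expected frequencies come from an invariant measure $\mu$, and the normal numbers correspond to the set $G_\mu$ of generic points of $\mu$. Writing out the definition of a limit shows that $G_\mu$ is a countable intersection of $F_\sigma$ sets. It is harder to decide whether a simpler description exists.

Ki and Linton \cite{KiLinton}, answering a question of Kechris, proved that there is none for normality in an integer base: the set is $\bp^0_3$-complete. Becher, Heiber and Slaman \cite{BHS} did the same for absolute normality, and Sharkovsky and Sivak \cite{SS} posed the corresponding problem for generic points of dynamical systems. Airey, Jackson, Kwietniak and Mance \cite{AJKM} then proved $\bp^0_3$-completeness of $G_\mu$ for every invariant measure of every subshift that has the \emph{right feeble specification property} and more than one invariant measure. Their theorem covers continued fractions, $\beta$-expansions and generalised L\"uroth series. Deka, Jackson, Kwietniak and Mance \cite{DJKM} later treated continuous maps of Polish spaces and more general sets of orbits, under a tracing hypothesis called the strong approximate product structure.

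The purpose of this note is to simplify the proof of the main theorem of \cite{AJKM}, keeping its full statement. The original argument starts from generic points of two measures, whose existence is obtained by adapting a result of \cite{KLO2}. It concatenates their initial blocks according to three integer sequences subject to eight conditions. The result may lie outside the subshift, so it is corrected by specification, and further estimates show that the corrections do not affect frequencies. Three changes remove most of this work.

\begin{enumerate}
\item \emph{Only lower bounds are proved.} The frequencies of the blocks of a given length add up to at most $1$, so lower bounds imply upper bounds (Lemma~\ref{lem:lower}). Occurrences that straddle a junction or meet a gap can therefore be ignored.
\item \emph{Specification is applied before the reduction is built.} An averaging identity turns any invariant measure directly into a finite block that can be concatenated freely (Lemma~\ref{lem:block}). No generic point is needed, and nothing has to be corrected afterwards.
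\item \emph{The perturbation is placed inside the blocks.} We fix blocks $h_1,h_2,\ldots$ whose statistics approach $\mu$, each with a slight excess of the same subblock. The reduction concatenates powers of $h_1,h_{\alpha(1)},h_2,h_{\alpha(2)},\ldots$, with exponents given by one formula.
\end{enumerate}

Several ingredients are borrowed. From \cite{AJKM} we keep the plan of reducing the set of sequences $\alpha$ that tend to infinity, with $\alpha(n)$ controlling the weight of a second measure. Listing all blocks of one length, with multiplicities proportional to their measures, is a form of Champernowne's construction \cite{Champernowne}; see Madritsch and Mance \cite{MM}. Approximating measures by periodic orbits and concatenating these to obtain generic points goes back to Sigmund \cite{Sigmund}; see also \cite{GK}. Climenhaga, Thompson and Yamamoto \cite{CTY} approximate measures by passing to a freely concatenable family of blocks. Lemma~\ref{lem:lower} is a standard portmanteau-type observation. What is offered here is the way these pieces are combined.

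In \S\ref{sec:voc} we fix notation and prove the two lemmas. The theorem is stated and proved in \S\ref{sec:main}, and \S\ref{sec:app} illustrates it on the classical expansions.

\section{Vocabulary and notation}\label{sec:voc}

We write $\N=\{1,2,\ldots\}$ and $\omega=\{0\}\cup\N$.

\subsection{Borel hierarchy}
A subset of a Polish space is $\bp^0_3$ if it is a countable intersection of $F_\sigma$ sets, and $\bs^0_3$ if its complement is $\bp^0_3$. As in \cite{AJKM}, a set is \emph{$\bp^0_3$-hard} if it is not $\bs^0_3$, and \emph{$\bp^0_3$-complete} if it is both $\bp^0_3$ and $\bp^0_3$-hard. The complements of $\bp^0_3$-complete sets are called \emph{$\bs^0_3$-complete}. We use the textbook fact \cite[\S23.A]{Kechris} that
\[
\cC_3=\{\alpha\in\N^\N:\alpha(n)\to\infty\}
\]
is $\bp^0_3$-complete. Continuous preimages of $\bs^0_3$ sets are $\bs^0_3$. Hence a set $B$ is $\bp^0_3$-hard as soon as $\pi^{-1}(B)=\cC_3$ for some continuous map $\pi$ defined on $\N^\N$.

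\subsection{Shift spaces}
Let $\A$ be an at most countable discrete alphabet, and let $\sigma$ be the shift on the product space $\A^\omega$. A \emph{subshift} is a nonempty closed set $X\subseteq\A^\omega$ with $\sigma(X)\subseteq X$. A \emph{block} is a finite word over $\A$, nonempty unless we say otherwise. We write $|w|$ for the length of a block $w$, $w^k$ for the concatenation of $k$ copies of $w$, and $[w]$ for the set of sequences that begin with $w$. The blocks that occur in points of $X$ form the \emph{language} $\lang(X)$, and those of length $n$ form $\lang_n(X)$. By shift invariance, each block in $\lang(X)$ begins some point of $X$. An \emph{invariant measure on $X$} is a $\sigma$-invariant Borel probability measure $\mu$ with $\mu(X)=1$. We abbreviate $\mu([w])$ to $\mu[w]$.

\subsection{Frequencies of subblocks}
Let $e(w,u)$ be the number of occurrences, possibly overlapping, of the block $w$ in the block $u$. For $x\in\A^\omega$ let $x_{[0,N)}=x_0\ldots x_{N-1}$. Put
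\[
f(w,u)=\frac{e(w,u)}{|u|},\qquad f_N(w,x)=f(w,x_{[0,N)}).
\]
Occurrences inside different factors of a concatenation are distinct, so
\begin{equation}\label{eq:super}
e(w,u_1u_2\ldots u_k)\ge e(w,u_1)+\cdots+e(w,u_k).
\end{equation}
A point $x\in X$ is \emph{generic} for an invariant measure $\mu$ if $f_N(w,x)\to\mu[w]$ for every block $w$. The set of such points is $G_\mu$. (Counting instead the occurrences that \emph{start} before position $N$, as in \cite{AJKM}, changes the count by less than $|w|$ and so affects no limit.)

\begin{lem}\label{lem:lower}
Let $\mu$ be an invariant measure on $X$ and let $x\in X$. If $\liminf_N f_N(w,x)\ge\mu[w]$ for every block $w$, then $x\in G_\mu$.
\end{lem}

\begin{proof}
Fix $w$, and let $v$ range over the other blocks of length $|w|$. We have $f_N(w,x)+\sum_v f_N(v,x)\le1$, so Fatou's lemma for series gives
\[
\limsup_{N\to\infty} f_N(w,x)\le 1-\sum_v\liminf_{N\to\infty} f_N(v,x)\le 1-\sum_v\mu[v]=\mu[w].\qedhere
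\]
\end{proof}

\subsection{Specification for subshifts}
The following notion was introduced in \cite{AJKM}.

\begin{defn}\label{def:rfs}
A subshift $X$ has the \emph{right feeble specification property} if some nonempty family $\G\subseteq\lang(X)$ satisfies two conditions.
\begin{enumerate}[label=(\roman*)]
\item\label{rfs1} $\G$ is closed under concatenation.
\item\label{rfs2} For each $\eps>0$ there is $N(\eps)$ such that, whenever $u\in\G$, $n\ge N(\eps)$ and $v\in\lang_n(X)$, the family $\G$ contains a block $usv'$, where $s$ is a possibly empty block with $|s|\le\eps n$, and $v'$ has length $n$ and differs from $v$ in fewer than $\eps n$ places.
\end{enumerate}
\end{defn}

The requirement $\G\ne\emptyset$ is implicit in \cite{AJKM}; without it the definition would be vacuous.

\begin{lem}\label{lem:block}
Let $X$ and $\G$ be as in Definition~\ref{def:rfs}. Let $\lambda$ be an invariant measure on $X$, let $F$ be a nonempty finite set of blocks, and let $\eta>0$. Then some $g\in\G$ satisfies $f(w,g)>\lambda[w]-\eta$ for all $w\in F$.
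\end{lem}

\begin{proof}
Let $m=\max_{w\in F}|w|$ and take $\eps\in(0,1)$ with $(m+3)\eps<\eta$. Fix $u\in\G$ and $n\ge N(\eps)$ with $\eps n\ge\max(|u|,m)$. For each $v\in\lang_n(X)$ let $\hat v=usv'\in\G$ be given by \ref{rfs2}. Changing one symbol destroys at most $|w|$ occurrences of $w$, so
\begin{equation}\label{eq:hat}
|\hat v|\le(1+2\eps)n,\qquad e(w,\hat v)\ge e(w,v)-m\eps n\quad\text{for }w\in F.
\end{equation}
Below, $v$ ranges over $\lang_n(X)$, so that $\sum_v\lambda[v]=1$. By invariance, $w\in F$ has probability $\lambda[w]$ of occurring at each of the $n-|w|+1$ available positions. Thus
\begin{equation}\label{eq:mean}
\sum_v\lambda[v]\,e(w,v)=(n-|w|+1)\lambda[w]\ge n\lambda[w]-\eps n.
\end{equation}

For $K\in\N$ form $g_K$ by concatenating, in any order, $\lfloor K\lambda[v]\rfloor$ copies of $\hat v$ for each $v$. There are at most $K$ factors in all, even if $\A$ is infinite, and there is at least one when $K$ is large. For such $K$ we have $g_K\in\G$ and $|g_K|\le K(1+2\eps)n$, so \eqref{eq:super} gives
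\[
f(w,g_K)\ge\frac1{(1+2\eps)n}\sum_v\frac{\lfloor K\lambda[v]\rfloor}{K}\,e(w,\hat v).
\]
By Fatou's lemma, \eqref{eq:hat} and \eqref{eq:mean}, every $w\in F$ satisfies
\[
\liminf_{K\to\infty}f(w,g_K)\ge\frac{\sum_v\lambda[v]\,e(w,\hat v)}{(1+2\eps)n}
\ge\frac{\lambda[w]-(m+1)\eps}{1+2\eps}\ge\lambda[w]-(m+3)\eps.
\]
As $F$ is finite, $g=g_K$ works for all large $K$.
\end{proof}

\subsection{Irregular set}
The \emph{quasi-regular set} $Q(X)$ consists of the points $x\in X$ such that $\lim_N f_N(w,x)$ exists for every block $w$. Its complement $I(X)=X\setminus Q(X)$ is the \emph{irregular set}. Each function $x\mapsto f_N(w,x)$ is continuous, so the sets
\begin{align*}
G_\mu&=\bigcap_{w}\bigcap_{k\in\N}\bigcup_{M\in\N}\bigcap_{N\ge M}\{x\in X:|f_N(w,x)-\mu[w]|\le1/k\},\\
Q(X)&=\bigcap_{w}\bigcap_{k\in\N}\bigcup_{M\in\N}\bigcap_{N\ge M}\{x\in X:|f_N(w,x)-f_M(w,x)|\le1/k\}
\end{align*}
are $\bp^0_3$.

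\section{Main result}\label{sec:main}

\begin{thm}[{\cite[Theorem 6]{AJKM}}]\label{thm:main}
Let $X$ be a subshift over an at most countable alphabet. Suppose that $X$ has the right feeble specification property and carries at least two invariant measures, and let $\mu$ be any invariant measure on $X$. Then every set $B$ with $G_\mu\subseteq B\subseteq Q(X)$ is $\bp^0_3$-hard, and so is $\bp^0_3$-complete if it is $\bp^0_3$. In particular, $G_\mu$ and $Q(X)$ are $\bp^0_3$-complete and $I(X)$ is $\bs^0_3$-complete.
\end{thm}

\begin{proof}
Take an invariant measure $\nu\ne\mu$ on $X$. The two measures differ on some cylinder, and both give total mass $1$ to the cylinders of that length. Hence there is a block $z$ with $\delta=\nu[z]-\mu[z]>0$. List all blocks as $w_1=z,w_2,w_3,\ldots$. For $j\in\N$ apply Lemma~\ref{lem:block} with
\[
\lambda=(1-1/j)\mu+(1/j)\nu,\qquad F=\{w_1,\ldots,w_j\},\qquad\eta=\delta/j,
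\]
and call the resulting block $h_j\in\G$. Here $\lambda[z]-\eta=\mu[z]$, and $\lambda[w]-\eta\ge\mu[w]-2/j$ for every $w$. Therefore
\begin{align}
f(z,h_j)&>\mu[z]\quad\text{for every }j,\label{eq:excess}\\
\liminf_{j\to\infty}f(w,h_j)&\ge\mu[w]\quad\text{for every block }w.\label{eq:approach}
\end{align}

Given $\alpha\in\N^\N$, put $(g_1,g_2,g_3,g_4,\ldots)=(h_1,h_{\alpha(1)},h_2,h_{\alpha(2)},\ldots)$. Starting from the empty block $P_0$, define
\[
P_n=P_{n-1}\,g_n^{k_n},\qquad\text{where } k_n=n\bigl(|P_{n-1}|+|g_{n+1}|\bigr).
\]
Since $|P_n|\ge k_n$, we have
\begin{equation}\label{eq:growth}
|P_{n-1}|+|g_{n+1}|\le|P_n|/n.
\end{equation}
Let $x=\pi(\alpha)$ be the sequence that begins with every $P_n$. For $n\ge1$ the block $P_n$ lies in $\G\subseteq\lang(X)$, and $X$ is closed, so $x\in X$. The block $P_n$ has length at least $n$ and depends only on $\alpha(1),\ldots,\alpha(n)$, so $\pi\colon\N^\N\to X$ is continuous. We claim that:
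\begin{enumerate}[label=(\Alph*)]
\item\label{claim:A} if $\alpha\in\cC_3$, then $x\in G_\mu$;
\item\label{claim:B} if $\alpha\notin\cC_3$, then $x\notin Q(X)$.
\end{enumerate}

\smallskip
\noindent\emph{Proof of Claim \ref{claim:A}.}
By Lemma~\ref{lem:lower} it suffices to show that $\liminf_N f_N(w,x)\ge c$ whenever $0<c<\mu[w]$. Since $\alpha(n)\to\infty$, \eqref{eq:approach} gives $r\in\N$ such that $e(w,g_i)\ge c|g_i|$ for all $i>r$. Let $n>r$ and $|P_n|\le N<|P_{n+1}|$. Then $x_{[0,N)}=P_r\,y\,t$, where $y$ is a concatenation of blocks $g_i$ with $i>r$, and $t$ is a possibly empty prefix of $g_{n+1}$. We have $e(w,y)\ge c|y|$ by \eqref{eq:super}, and $|t|\le N/n$ by \eqref{eq:growth}. Hence
\[
f_N(w,x)\ge\frac{c|y|}{N}\ge c\Bigl(1-\frac{|P_r|}{N}-\frac1n\Bigr),
\]
and the right-hand side tends to $c$ as $N\to\infty$.

\smallskip
\noindent\emph{Proof of Claim \ref{claim:B}.}
By \eqref{eq:super} and \eqref{eq:growth}, every block $w$ satisfies
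\[
f(w,P_n)\ge\frac{k_n|g_n|}{|P_n|}\,f(w,g_n)\ge\Bigl(1-\frac1n\Bigr)f(w,g_n).
\]
Suppose that $x\in Q(X)$. It follows that
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}f_N(w,x)\ge\limsup_{n\to\infty}f(w,g_n)\quad\text{for every block }w.
\end{equation}
As $g_{2j-1}=h_j$, the right-hand side is at least $\mu[w]$ by \eqref{eq:approach}. So $x\in G_\mu$ by Lemma~\ref{lem:lower}. On the other hand, $\alpha\notin\cC_3$ takes some value $j$ infinitely often, so $g_n=h_j$ for infinitely many $n$. Now \eqref{eq:limit} and \eqref{eq:excess} give $\lim_N f_N(z,x)\ge f(z,h_j)>\mu[z]$, a contradiction.

\smallskip
The claims show that $\pi^{-1}(B)=\cC_3$ whenever $G_\mu\subseteq B\subseteq Q(X)$, so every such $B$ is $\bp^0_3$-hard. The remaining assertions follow because $G_\mu$ and $Q(X)$ are $\bp^0_3$.
\end{proof}

\section{Examples and applications}\label{sec:app}

A full shift satisfies Definition~\ref{def:rfs} with $\G$ the family of all blocks, $s$ empty and $v'=v$. If it has at least two symbols, then its fixed points supply two invariant measures. This recovers the following results of \cite{KiLinton} and \cite{AJKM}, respectively.

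\begin{cor}
For each integer $b\ge2$, the numbers in $[0,1]$ that are normal in base $b$ form a $\bp^0_3$-complete set. So do the continued fraction normal numbers.
\end{cor}

\begin{proof}
Each of the two expansions maps $[0,1]\setminus\Q$ homeomorphically onto a $G_\delta$ subset of a full shift. It carries the normal numbers, all of which are irrational, onto $G_\mu$, where $\mu$ is the uniform Bernoulli measure or the image of the Gauss measure. A subset of a $G_\delta$ subspace is $\bp^0_3$ (or $\bs^0_3$) in that subspace exactly when it is so in the ambient space. Now apply Theorem~\ref{thm:main}.
\end{proof}

In base $b$ even Lemma~\ref{lem:block} can be skipped. Let $h_j$ be the concatenation of all $b^j$ blocks of length $j$, followed by one extra $0$. For $j\ge|w|$ we have
\[
f(0,h_j)=\frac{jb^{j-1}+1}{jb^j+1}>\frac1b,\qquad
f(w,h_j)\ge\frac{(j-|w|+1)\,b^{j-|w|}}{jb^j+1},
\]
and the last fraction tends to $b^{-|w|}$. So \eqref{eq:excess} and \eqref{eq:approach} hold with $z=0$, and $\pi$ is a fully explicit reduction for the Ki--Linton theorem.

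For the passage from Theorem~\ref{thm:main} to $\beta$-expansions, generalised L\"uroth series and the tent map, see \cite[\S4]{AJKM}.

\section{Concluding remarks}

The existence of generic points, an input to the proof in \cite{AJKM}, is a consequence of the proof above: $\pi(\alpha)$ is generic for $\mu$ whenever $\alpha\in\cC_3$, whether or not $\mu$ is ergodic.

Condition \ref{rfs2} was used only to obtain blocks $\hat v\in\G$ satisfying \eqref{eq:hat}. These inequalities also hold if $\hat v$ is obtained from $v$ by at most $\eps n$ substitutions, insertions and deletions of single symbols, since each such operation adds at most $1$ to the length and destroys at most $|w|$ occurrences of $w$. Theorem~\ref{thm:main} therefore remains true, with the same proof, if \ref{rfs2} is replaced by the \emph{edit approachability} of \cite{CTY}: every $v\in\lang(X)$ can be turned into an element of $\G$ by $o(|v|)$ such operations, uniformly in $v$.

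\end{document}
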